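\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pd}{\mathbb{P}\,{\rm div}}

\begin{document}

\title{\large\bf Navier-Stokes Equation in $E^s_{r,1}$ via Imaginary Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Feichtinger, Gr\"ochenig, Li and Wang that the Navier-Stokes equation has a unique global mild solution, analytic for large time, for all data in $E^s_{r,1}$ ($s<0$, $2\leq r\leq d$) with spectrum in the first octant. On the octant, the weight of $E^s_{r,1}$ is the symbol of a translation by an imaginary vector, which is a symmetry of the equation. A long translation makes the data small in $L^d$, and a Poisson integral then dominates the Picard iteration pointwise. One contraction gives the solution, its space-time bounds and its analyticity.
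\end{abstract}

\section{Introduction}

We consider the incompressible Navier-Stokes equation (NS) on $\R^d$, $d\geq2$, for a velocity with values in $\mathbb{C}^d$, in the integral form
\begin{align}\label{NS}
u(t)=H(t)u_0-\int_0^t H(t-\tau)\,\Pd\,(u\otimes u)(\tau)\,d\tau .
\end{align}
Here $H(t)=e^{t\Delta}$ and $\mathbb{P}=I-\nabla\Delta^{-1}{\rm div}$. The condition ${\rm div}\,u_0=0$ is propagated by \eqref{NS} and will play no role.

Fix $\sigma\in C_c^\infty$, supported in $[-3/4,3/4]^d$, whose integer translates sum to $1$, and put $\Box_k=\F^{-1}\sigma(\cdot-k)\F$. With $|k|=|k_1|+\dots+|k_d|$, the exponentially weighted modulation spaces and their space-time versions have the norms
$$
\|f\|_{E^s_{p,1}}=\sum_{k\in\Z^d}2^{s|k|}\|\Box_kf\|_p,\qquad
\|u\|_{\widetilde L^\gamma(I;E^s_{p,1})}=\sum_{k\in\Z^d}2^{s|k|}\|\Box_ku\|_{L^\gamma(I;L^p)} .
$$

Kato \cite{Ka84} solved NS globally for small data in the critical space $L^d$. For $s<0$, the space $E^s_{2,1}$ contains every Sobolev space $H^m$, $m\in\R$, and is super-critical. Nevertheless, Feichtinger, Gr\"ochenig, Li and Wang \cite{FGLW} obtained global solutions for data of any size in $E^s_{r,1}$ whose spectrum (the support of the Fourier transform) lies in the octant $\R^d_I=[0,\infty)^d$. They estimate the heat flow by means of Besov and Triebel embeddings and the Gagliardo-Nirenberg and Hardy-Littlewood-Sobolev inequalities. They then treat small data separately for $r=d$ and $r<d$, reach large data through dilation estimates in $E^s_{p,q}$, and prove analyticity by further contractions on successive time intervals.

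The dilation method was later applied to other equations, see for instance Chen, Wang and Wang \cite{CWW}. Nakanishi and Wang \cite{NW} solved very general evolution equations, including NS, for data with spectrum in a half space. Their weights depend on time, and they require $\widehat u_0$ to be a measure near the origin, which may fail in $E^s_{r,1}$ for $r>2$. So their theorems do not contain that of \cite{FGLW}.

Our aim is a short proof of \cite[Theorem 1.1]{FGLW}, in the following form. As in \cite[Section 9]{FGLW}, mild solutions are sought among functions with spectrum in $\R^d_I$, which is what gives a meaning to $u\otimes u$; see Section \ref{S2}.

\begin{thm}\label{main}
Let $d\geq2$, $s<0$, $2\leq r\leq d$, and
\begin{align}\label{gp}
(\gamma,p)=\begin{cases}(d+2,d+2),& r=d,\\ (2,\rho)\ \text{ with any }\rho>rd/(d-r),& r<d.\end{cases}
\end{align}
For every $u_0\in E^s_{r,1}$ with ${\rm supp}\,\widehat u_0\subset\R^d_I$ there is $s_0\leq s$ with the following properties.
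\begin{itemize}
\item[\rm(i)] \eqref{NS} has a mild solution $u\in\widetilde L^\gamma(0,\infty;E^{s_0}_{p,1})\cap C([0,\infty);E^{s_0}_{r,1})$.
\item[\rm(ii)] For any $T>0$ and $b\in\R$, every mild solution in $C([0,T];E^b_{r,1})$ with data $u_0$ coincides with $u$ on $[0,T]$.
\item[\rm(iii)] $u(t)$ is real analytic on $\R^d$ for $t>s_0^2$, that is, for $t>s^2/c^2$ with $c=s/s_0\in(0,1]$.
\end{itemize}
If $\|u_0\|_{E^s_{r,1}}$ is sufficiently small, then $s_0=s$ and $c=1$ are admissible.
\end{thm}

For large data the waiting time in (iii) depends on $u_0$. The same is true in \cite[Section 10]{FGLW}, where spatial analyticity is proved for $t>(\lambda_0s)^2/c^2$ and $\lambda_0$ is the dilation factor that makes $u_0$ small.

It was observed in \cite[Lemma 9.1]{FGLW} that products can be estimated because $|\xi|=\xi_1+\dots+\xi_d$ is additive on the octant. We use this fact as an exact symmetry. On the octant, $2^{-a|\xi|}$ is the symbol of the translation $T_a$ by the vector ${\rm i}a(\ln2,\dots,\ln2)$. For large $a$, $T_au_0$ is an ordinary function with small $L^d$ norm. We solve for
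$$
w(t)=T_{a-\sqrt t}\,u(t)\quad\text{under the pointwise bound}\quad |w(t)|\leq C\,P_{\sqrt t}*|T_au_0|,
$$
where $P_h$ is the Poisson kernel. The norms of $u$ are read off from this bound, and $u(t)$ is analytic once $a-\sqrt t$ has changed sign.

We have not found this reduction in the literature, but its ingredients are classical. The extension to a tube of functions with spectrum in a cone is treated in \cite[Chapter III]{SW}. Growing exponential weights and imaginary shifts were used for the analyticity of NS by Foias and Temam \cite{FT}, Gruji\'c and Kukavica \cite{GK}, and Lemari\'e-Rieusset \cite{LR00}, from whom we take the weight $e^{\sqrt t|\xi|}$. Pointwise constructions of Kato's solutions go back to Calder\'on \cite{Ca}; see the survey \cite{LR19}. Weissler \cite{We} used a multiple of a linear flow as a majorant for the semilinear heat equation. We use no result of \cite{FGLW} and no existence theorem for NS. Apart from elementary Fourier analysis, the only result quoted is the maximal inequality \eqref{max}.

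We write $|\cdot|$ for the sum of the moduli of the entries of a vector or tensor, and $|\cdot|_2$, $|\cdot|_\infty$ for the Euclidean and maximum norms. $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $d$, $\sigma$, the Lebesgue exponents and any subscripts of $\lesssim$. For a kernel $g$ and $h>0$ we put $g_h=h^{-d}g(\cdot/h)$.

Section \ref{S2} collects the properties of $T_a$, and Section \ref{S3} contains two lemmas on kernels. The contraction is carried out in Section \ref{S4}, and Theorem \ref{main} is deduced in Section \ref{S5}.

\section{Translation property of $E^s_{p,1}$}\label{S2}

Following \cite{NW}, we allow $\widehat f$ to be any distribution in $\mathscr D'(\R^d)$. Each $\Box_kf$ is then an entire function, and $f=\sum_k\Box_kf$. (In \cite{FGLW} this series is summed in the dual of a Gelfand-Shilov space. In both settings an element of $E^s_{p,1}$ is determined by its blocks, and the resulting Banach space is the same.)

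Let $\Oc$ be the set of $f$ with spectrum in $\R^d_I$. For $f\in\Oc$ we have $\Box_kf=0$ unless $k\in\Z^d\cap\R^d_I$. Since $\Box_jf\,\Box_lg$ has spectrum in $j+l+[-3/2,3/2]^d$, the sum
\begin{align}\label{prod}
fg:=\sum_{j,l}\Box_jf\,\Box_lg,\qquad f,g\in\Oc,
\end{align}
is locally finite on the Fourier side and defines an element of $\Oc$. It corresponds to the convolution of $\widehat f$ and $\widehat g$, and it is the pointwise product when $f$ and $g$ are bounded functions.

Put $\nu=(\ln2,\dots,\ln2)$ and
$$
T_a=\F^{-1}e^{-a\nu\cdot\xi}\F,\qquad a\in\R .
$$
These operators form a group acting on $\Oc$, and $T_af=f(\cdot+{\rm i}a\nu)$ if $f$ has compact spectrum.

\begin{lem}\label{shift}
Let $f,g\in\Oc$, $a\in\R$ and $1\leq p\leq q\leq\infty$.
\begin{itemize}
\item[\rm(i)] $T_a(fg)=T_af\,T_ag$.
\item[\rm(ii)] For $y\in\R^d$ with $|y|\leq R$, we have $\|(\Box_kf)(\cdot+{\rm i}y)\|_q\lesssim_Re^{-k\cdot y}\|\Box_kf\|_p$. In particular,
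\begin{align}\label{block}
\|\Box_kT_af\|_q\lesssim_a2^{-a|k|}\|\Box_kf\|_p .
\end{align}
Hence $T_a:E^b_{p,1}\cap\Oc\to E^{a+b}_{p,1}\cap\Oc$ is bounded, and $E^0_{p,1}\cap\Oc\subset L^p\cap L^\infty$.
\item[\rm(iii)] If $f\in L^p$, then $\|T_af\|_p\lesssim\|f\|_p$ uniformly in $a\geq0$. If moreover $1<p<\infty$, then $a\mapsto T_af\in L^p$ is continuous on $[0,\infty)$ and tends to $0$ as $a\to\infty$.
\end{itemize}
\end{lem}
{\bf Proof.} (i) On each term of \eqref{prod}, $T_a$ acts as a translation of entire functions.

(ii) Take $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]^d$, and let $m^y(\xi)=\chi(\xi)e^{-y\cdot\xi}$. Near the spectrum of $\Box_kf$ we have $e^{-y\cdot\xi}=e^{-k\cdot y}m^y(\xi-k)$. The family $\{m^y:|y|\leq R\}$ is bounded in the Schwartz space $\mathscr S$, so Young's inequality gives the estimate. For \eqref{block}, take $y=a\nu$ and recall that only $k\in\R^d_I$ occur.

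(iii) Take a smooth $\eta$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $\phi\in\mathscr S$ be the kernel with symbol $\prod_j\eta(\xi_j)2^{-\xi_j}$. Then $\int\phi=1$ and $T_af=\phi_a*f$ for $a>0$, which gives the bound and the continuity. For $F\in L^1\cap L^p$ we have $\|\phi_a*F\|_p\leq a^{-d(1-1/p)}\|\phi\|_p\|F\|_1\to0$. By density, $\phi_a*F\to0$ for all $F\in L^p$. $\hfill\Box$

\medskip
A \emph{mild solution} is a function $u\in C([0,T];E^b_{r,1}\cap\Oc)$ for which \eqref{NS} holds in $L^r$ after each $\Box_k$ is applied. The integrals converge: $\Box_k(u\otimes u)\in C([0,T];L^r)$ by \eqref{prod} and \eqref{block}, and $H(t)\Pd$ has norm $O(t^{-1/2})$ on $L^r$ by the next lemma.

\section{Pointwise estimates for the heat and Poisson kernels}\label{S3}

The Poisson kernel
$$
P_h(x)=c_d\,h\,(h^2+|x|_2^2)^{-(d+1)/2},\qquad h>0,
$$
satisfies $\|P_h\|_1=1$ and $P_h*P_{h'}=P_{h+h'}$. For $b=0$, the following lemma is the classical bound for the heat and Oseen kernels.

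\begin{lem}\label{kernel}
There is $C_0=C_0(d)$ such that, for $t>0$ and $|b|\leq\sqrt t$, the multipliers $T_bH(t)$ and $\sqrt t\,T_bH(t)\Pd$ are convolutions with kernels of modulus at most $C_0P_{\sqrt t}$.
\end{lem}
{\bf Proof.} Let $G(z)=(4\pi)^{-d/2}e^{-z\cdot z/4}$ and $\theta\geq t$. The kernel of $T_bH(\theta)$ is $\theta^{-d/2}G(x/\sqrt\theta+{\rm i}\beta\nu)$ with $\beta=b/\sqrt\theta\in[-1,1]$. The functions $G(\cdot+{\rm i}\beta\nu)$, $|\beta|\leq1$, are bounded in $\mathscr S$. So for every $N$ the kernel of $\partial^\alpha T_bH(\theta)$ is bounded by
$$
C_{\alpha,N}\,\theta^{-(d+|\alpha|)/2}\,(1+|x|_2^2/\theta)^{-N/2}.
$$
The choice $\theta=t$, $N=d+1$ settles $T_bH(t)$ and the first term on the right of
$$
T_bH(t)\Pd=T_bH(t)\,{\rm div}+\int_t^\infty T_bH(\theta)\,\nabla\,{\rm div}\,{\rm div}\ d\theta .
$$
With $|\alpha|=3$ and $N=d+3$, the kernel of the second term is bounded by a constant times
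$$
\int_t^\infty(\theta+|x|_2^2)^{-(d+3)/2}d\theta=\frac2{d+1}(t+|x|_2^2)^{-(d+1)/2}\lesssim t^{-1/2}P_{\sqrt t}(x).
$$
This proves the lemma. $\hfill\Box$

\medskip
We recall the maximal inequality for Poisson integrals \cite[Chapters I.1 and III.2]{St}:
\begin{align}\label{max}
\|f^*\|_q\lesssim\|f\|_q\quad(1<q\leq\infty),\qquad f^*:=\sup_{h>0}P_h*|f| .
\end{align}

\begin{lem}\label{poisson}
Let $2\leq r\leq d$, $f\in L^r\cap L^\infty$ and $W(t)=P_{\sqrt t}*|f|$.
\begin{itemize}
\item[\rm(i)] There is $C_1=C_1(d)$ such that, pointwise,
$$
\int_0^t(t-\tau)^{-1/2}\,P_{\sqrt{t-\tau}}*\big(W(\tau)^2\big)\,d\tau\leq C_1\|f\|_d\,W(t).
$$
\item[\rm(ii)] $W\in L^\gamma(0,\infty;L^p)$ for $(\gamma,p)$ as in \eqref{gp}.
\end{itemize}
\end{lem}
{\bf Proof.} (i) H\"older's inequality gives $W(\tau)\lesssim\tau^{-1/2}\|f\|_d$, which we use for one factor of $W(\tau)^2$. For the other factor, note that
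\begin{align}\label{sqrt}
\sqrt t\leq\sqrt{t-\tau}+\sqrt\tau\leq\sqrt{2t}
\end{align}
and that $P_h/h$ decreases in $h$. Hence
$$
P_{\sqrt{t-\tau}}*W(\tau)=P_{\sqrt{t-\tau}+\sqrt\tau}*|f|\leq\sqrt2\,W(t).
$$
The claim follows from $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$.

(ii) If $r<d$, Young's inequality gives
$$
\|W(t)\|_\rho\lesssim\min\big(\|f\|_\rho,\ t^{-(d/r-d/\rho)/2}\|f\|_r\big),
$$
which is square integrable because $d/r-d/\rho>1$. If $r=d$, we use Hedberg's splitting \cite{He}. We have $W(t,x)\lesssim\min(f^*(x),t^{-1/2}\|f\|_d)$. Splitting the time integral where the two bounds agree, we get
$$
\int_0^\infty W(t,x)^{d+2}\,dt\lesssim\|f\|_d^2\,f^*(x)^d,
$$
and the right side is integrable by \eqref{max}. $\hfill\Box$

\section{Small data in $L^d$}\label{S4}

The equation for $w(t)=T_{a-\sqrt t}\,u(t)$, with $f=T_au_0$, reads
\begin{align}\label{weq}
w(t)=T_{-\sqrt t}H(t)f-B(w,w)(t),
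\end{align}
where
$$
B(w,w')(t)=\int_0^tT_{\sqrt\tau-\sqrt t}\,H(t-\tau)\,\Pd\,(w\otimes w')(\tau)\,d\tau .
$$
By \eqref{sqrt} we have $|\sqrt\tau-\sqrt t|\leq\sqrt{t-\tau}$, so Lemma \ref{kernel} applies to both terms of \eqref{weq}.

\begin{prop}\label{small}
Let $2\leq r\leq d$ and $f\in L^r\cap L^\infty\cap\Oc$ with $\|f\|_d\leq\varepsilon:=(8C_0^2C_1)^{-1}$. Then \eqref{weq} has a solution $w\in C([0,\infty);L^r\cap\Oc)$ with $|w(t)|\leq2C_0W(t)$ for all $t>0$, where $W(t)=P_{\sqrt t}*|f|$.
\end{prop}
{\bf Proof.} Let $X$ be the space of $w\in C([0,\infty);L^r\cap\Oc)$ for which there is a constant $A$ with $|w(t)|\leq AW(t)$ a.e.\ for every $t>0$. Let $\|w\|_X$ be the least such $A\geq0$. Since $\|W(t)\|_r\leq\|f\|_r$, the space $X$ is complete.

We first check that the terms of \eqref{weq} lie in $C([0,\infty);L^r\cap\Oc)$. Products and convolutions with integrable kernels keep the spectrum in $\R^d_I$. The linear term is $g_{\sqrt t}*f$, where $g=G(\cdot-{\rm i}\nu)\in\mathscr S$ has integral $1$, so it is continuous. For $w,w'\in X$, the product $w\otimes w'$ is bounded and continuous with values in $L^r$, because $W\leq\|f\|_\infty$. The substitution $\tau=\theta t$ gives
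$$
B(w,w')(t)=\sqrt t\int_0^1(K^\theta)_{\sqrt t}*(w\otimes w')(\theta t)\,d\theta,
$$
where $K^\theta$ is the kernel of $T_{\sqrt\theta-1}H(1-\theta)\Pd$. As $\|K^\theta\|_1\leq C_0(1-\theta)^{-1/2}$ and dilations act continuously on $L^1$, continuity follows by dominated convergence.

Now Lemma \ref{kernel} and Lemma \ref{poisson}(i) give
$$
\|T_{-\sqrt t}H(t)f\|_X\leq C_0,\qquad\|B(w,w')\|_X\leq C_0C_1\varepsilon\,\|w\|_X\|w'\|_X .
$$
So the right side of \eqref{weq} maps the ball $\|w\|_X\leq2C_0$ into itself with Lipschitz constant at most $4C_0^2C_1\varepsilon=1/2$, and it has a fixed point. $\hfill\Box$

\section{Large data in $E^s_{r,1}$ and analyticity}\label{S5}

{\bf Proof of Theorem \ref{main}.} {\it Step} 1 (existence). By Lemma \ref{shift}(ii), $T_{|s|}u_0\in E^0_{r,1}\cap\Oc\subset L^r\cap L^\infty\subset L^d$. By Lemma \ref{shift}(iii) we can choose $a\geq|s|$ so large that
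$$
f:=T_au_0=T_{a-|s|}T_{|s|}u_0\in L^r\cap L^\infty
$$
satisfies $\|f\|_d\leq\varepsilon$. Take $w$ from Proposition \ref{small} and put
$$
v(t)=T_{\sqrt t}\,w(t),\qquad u(t)=T_{-a}v(t)=T_{\sqrt t-a}\,w(t).
$$
By Lemmas \ref{shift}(iii) and \ref{poisson}(ii), $v\in C([0,\infty);L^r)\cap L^\gamma(0,\infty;L^p)$. By \eqref{block}, $\Box_kT_{-a}$ has norm $\lesssim_a2^{a|k|}$ on $L^r\cap\Oc$ and on $L^p\cap\Oc$. Fix $s_0<-a$. Since $\sum_k2^{(s_0+a)|k|}<\infty$, we obtain
$$
u\in\widetilde L^\gamma(0,\infty;E^{s_0}_{p,1})\cap C([0,\infty);E^{s_0}_{r,1}).
$$
Apply $\Box_kT_{\sqrt t-a}$, which is a convolution with a Schwartz function, to \eqref{weq}. By Lemma \ref{shift}(i) we have $T_{\sqrt\tau-a}(w\otimes w)(\tau)=(u\otimes u)(\tau)$, so the result is the $k$-th block of \eqref{NS}. This proves (i).

\medskip
{\it Step} 2 (uniqueness). Let $u^1,u^2$ be mild solutions on $[0,T]$ with the same data. Lowering $b$ if necessary, we may assume that both lie in $C([0,T];E^b_{r,1})$. By Lemma \ref{shift}(i) and (ii), the functions $v^j=T_{-b}u^j$ belong to $C([0,T];L^r\cap L^\infty)$ and solve \eqref{NS} with data $T_{-b}u_0$, block by block and therefore in $L^r$. Let $M$ bound $|v^1|+|v^2|$, and put $\delta(t)=\|v^1(t)-v^2(t)\|_r$. Lemma \ref{kernel} gives
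$$
\delta(t)\leq C_0M\int_0^t(t-\tau)^{-1/2}\delta(\tau)\,d\tau .
$$
Thus $D=\sup_{t\leq T}e^{-\mu t}\delta(t)$ satisfies $D\leq C_0M\sqrt{\pi/\mu}\,D$ for every $\mu>0$. Taking $\mu$ large, we get $\delta=0$. This proves (ii).

\medskip
{\it Step} 3 (analyticity). Let $t>a^2$ and $\beta=\sqrt t-a>0$, so that $u(t)=T_\beta w(t)$. By Lemma \ref{shift}(ii),
$$
|(\Box_ku(t))(x+{\rm i}y)|\lesssim_\beta e^{-(\beta\ln2-|y|_\infty)|k|}\,\|w(t)\|_r,\qquad|y|_\infty<\beta\ln2 .
$$
So the series of entire functions $\sum_k\Box_ku(t)$ converges locally uniformly in the tube $|y|_\infty<\beta\ln2$, where it defines a holomorphic extension of $u(t)$. Since $a\leq|s_0|$, this proves (iii).

\medskip
{\it Step} 4 (the supplement on small data). Let $u_0$ be small in $E^s_{r,1}$. By \eqref{block}, $f=T_{|s|}u_0$ is small in $E^0_{r,1}$ and in $L^d$, so Steps 1--3 apply with $a=|s|$. Again by \eqref{block}, we may take $s_0=s$ provided that
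\begin{align}\label{goal}
v\in\widetilde L^\gamma(I;E^0_{p,1})\cap C(I;E^0_{r,1})\qquad\text{for }I=[1,\infty)\text{ and }I=[0,1].
\end{align}
On $[1,\infty)$, write $v(t)=T_1(T_{\sqrt t-1}w(t))$ and argue as in Step 1. The norms of $\Box_kT_1$ are $\lesssim2^{-|k|}$, hence summable.

On $[0,1]$, use the Banach space $Y$ of all $z\in C([0,1];L^r\cap\Oc)$ with
$$
\|z\|_Y=\sum_k\sup_{0\leq t\leq1}\|\Box_kz(t)\|_r<\infty .
$$
It embeds in the space in \eqref{goal}, by \eqref{block} and $p\geq r$. Each product $\Box_jz\otimes\Box_lz'$ has $L^r$ norm $\lesssim\|\Box_jz\|_r\|\Box_lz'\|_r$ and is annihilated by all but $5^d$ of the $\Box_k$. Hence $\|z\otimes z'\|_Y\lesssim\|z\|_Y\|z'\|_Y$. The integral operator in \eqref{NS} commutes with $\Box_k$, so it is bounded on $Y$ by Lemma \ref{kernel}. Also $\|H(t)f\|_Y\leq\|f\|_{E^0_{r,1}}$. For small $f$, the contraction principle therefore gives a solution $z\in Y$ of \eqref{NS} with data $f$. By Step 2, $T_{-a}z=u$ on $[0,1]$. Thus $v=z\in Y$, and \eqref{goal} follows. $\hfill\Box$

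\end{document}
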